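\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ttt}{\mathbbm{t}}
\newcommand{\cc}{\mathbbm{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\NC}{\mathsf{NC}}

\begin{document}

\title[Pure braid groups and the full twist]{Presenting Pure Braid Groups via\\ Reduced Words for the Full Twist}
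\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Williams's conjecture that the pure braid group of a finite Coxeter group is presented by the squares of the dual braid generators, subject to the equality of all reduced words for the full twist. The proof is type-uniform and gives explicit relations, one for each element of the Coxeter group. It applies to every minimal gallery between opposite regions of every finite central real hyperplane arrangement, so it also proves a conjecture of Liu and Williams. We then settle Williams's second conjecture, which identifies the reduced words for the full twist with the EL-shelling orders of the noncrossing partition lattice: among irreducible Coxeter groups, it is true precisely in types $A$ and $I_2(m)$. In types $A$ and $B$, we characterize these reduced words by a condition on rank-$2$ parabolic subgroups.
\end{abstract}

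\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Prelude}
Let $W$ be a finite Coxeter group with simple reflections $S$, reflections $T$, and long element $w_\circ$. Put $N=|T|$, and fix a standard Coxeter element $c$. The braid group $\B_W$ has two presentations built on the same plan: choose generators and a distinguished element, and declare all reduced words for that element to be equal. The Artin presentation comes from $S$ and $w_\circ$. Bessis's dual presentation \cite{Bes} comes from $T$ and $c$, and it has a generator $\bt$ for each $t\in T$.

The \emph{pure braid group} $\PP_W$ is the kernel of the map $\B_W\to W$. Williams predicted that it has a presentation of the same kind. The generating set is $\TT_c:=\{\ttt:t\in T\}$, where $\ttt:=\bt^2$, and the distinguished element is the \emph{full twist} $\cc:=\mathbf w_\circ^2$.

\begin{conjecture}[{Williams \cite[Conjecture~1.2]{DSW}}]\label{conj:pure}
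We have $\PP_W=\langle\TT_c:[\Red_{\TT_c}(\cc)]\rangle$, where the relations equate all reduced $\TT_c$-words for $\cc$.
\end{conjecture}

Abelianizing shows that a reduced word for $\cc$ uses each generator exactly once, so it is a total order on $T$. A second conjecture says which orders occur. Let $\NC(W,c)$ be the noncrossing partition lattice, the interval $[e,c]$ in the absolute order $\le_T$, and label each cover $u\lessdot_T ut$ by $t$. A total order on $T$ is an \emph{EL-shelling order} if every interval of $\NC(W,c)$ has exactly one maximal chain with increasing labels and this chain is lexicographically first.

\begin{conjecture}[{Williams \cite[Conjecture~7.7]{DSW}}]\label{conj:orders}
A total order $t_1<\cdots<t_N$ on $T$ is an EL-shelling order if and only if $\ttt_N\cdots\ttt_1=\cc$.\footnote{The product is printed in the opposite order in \cite{DSW}. We read it as in the example that follows the conjecture there and as in \cite{DW26}; type $A_2$ forces this reading.}
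\end{conjecture}

Defant, Sherman-Bennett, and Williams \cite{DSW} constructed their triangulations of the permutahedron as a step toward these two conjectures. In this article we resolve both.

\subsection{Presenting the pure braid group}
Let $\prec$ be the total order on $T$ given by the inversion sequence of the $c$-sorting word for $w_\circ$. For $U\subseteq T$, let $\Pi(U)$ be the product of the generators $\ttt$ with $t\in U$, written in $\prec$-decreasing order. Let $\inv(w)$ be the set of left inversions of $w$.

\begin{theorem}\label{thm:main}
For every finite Coxeter group $W$ and every standard Coxeter element $c$,
\[\PP_W=\big\langle\,\TT_c\;:\;\Pi(\inv(w))\,\Pi(T\setminus\inv(w))=\Pi(T)\text{ for all }w\in W\,\big\rangle.\]
Both sides of each relation are reduced words for $\cc$, so Conjecture~\ref{conj:pure} is true.

If $W$ is irreducible with exponents $e_1,\ldots,e_r$, then $\sum_{i<j}e_ie_j$ suitably chosen relations from $[\Red_{\TT_c}(\cc)]$ suffice, and no presentation of $\PP_W$ has fewer relations.
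\end{theorem}

\begin{example}
Let $W=\mathfrak S_4$ and $c=s_1s_2s_3$. The relation indexed by $w=s_1s_2s_1$ is
\[(\ttt_{23}\ttt_{13}\ttt_{12})(\ttt_{34}\ttt_{24}\ttt_{14})=\ttt_{34}\ttt_{24}\ttt_{23}\ttt_{14}\ttt_{13}\ttt_{12}.\]
\end{example}

The presentation does not depend on the symmetry of a reflection arrangement. Let $\HH$ be any finite central real hyperplane arrangement, and let $\PP_\HH$ be the fundamental group of its complexified complement. A minimal gallery from a base region $\BB$ to $-\BB$ determines a total order $\prec$ on $\HH$, an element $\ttt_H\in\PP_\HH$ for each $H\in\HH$, and a full twist $\cc$ (see Section~\ref{subsec:galleries}). Define $\Pi(U)$ for $U\subseteq\HH$ as above, and let $\inv(C)$ be the set of hyperplanes separating a region $C$ from $\BB$. Liu and Williams \cite{LW} conjectured that the reduced words for $\cc$ present $\PP_\HH$ in this generality.

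\begin{theorem}\label{thm:arr}
For every finite central real arrangement $\HH$ and every minimal gallery from $\BB$ to $-\BB$,
\[\PP_\HH=\big\langle\,\ttt_H\ (H\in\HH)\;:\;\Pi(\inv(C))\,\Pi(\HH\setminus\inv(C))=\Pi(\HH)\text{ for all regions }C\,\big\rangle,\]
and $\Pi(\HH)=\cc$. In particular, equating all reduced words for $\cc$ presents $\PP_\HH$.
\end{theorem}

\subsection{Reduced words for the full twist}
The list $\Red_{\TT_c}(\cc)$ contains more words than Theorem~\ref{thm:main} uses. Our next result determines when Conjecture~\ref{conj:orders} describes the whole list.

\begin{theorem}\label{thm:orders}
Let $W$ be irreducible. Conjecture~\ref{conj:orders} holds for $(W,c)$ if and only if $W$ has type $A$ or is dihedral.
\end{theorem}

The conjecture fails in the other types because $\NC(W,c)$ sees only some of the rank-$2$ parabolic subgroups. Call the set of all hyperplanes containing the intersection of two given hyperplanes a \emph{pencil}. For a Coxeter arrangement, we identify hyperplanes with reflections, so a pencil is the set of reflections in a rank-$2$ parabolic subgroup.

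\begin{definition}
A total order $<$ on $T$ is \emph{cyclic on} a pencil $X$ if its restriction to $X$ is a cyclic rotation of the restriction of $\prec$. It is \emph{locally cyclic} if it is cyclic on every pencil.
\end{definition}

\begin{theorem}\label{thm:words}
Let $t_1<\cdots<t_N$ be a total order on $T$. If $\ttt_N\cdots\ttt_1=\cc$, then $<$ is locally cyclic. The converse holds when $W$ has type $A$, $B$, or $I_2(m)$.
\end{theorem}

For the classical pure braid group, this says that a product of all $\binom n2$ generators $\ttt_{ij}$, each used once, is the full twist as soon as every three strands form a full twist.

\subsection{Past and present work}
\subsubsection{Presentations}
Artin \cite{Art} found the first presentation of a pure braid group; see \cite{DG} for other types. Margalit and McCammond \cite{MM} recast Artin's presentation using twists about chords of a convex polygon, a model we use in Section~\ref{sec:words}. That $\TT_c$ generates $\PP_W$ is shown in \cite{DW22}. Williams proved Conjecture~\ref{conj:pure} in types $A$, $B$, $H_3$, and $I_2(m)$ (see \cite{DSW}), and Liu and Williams \cite{LW} obtained full-twist presentations in these types and in types $D$ and $F_4$. These results do not cover $E_6$, $E_7$, $E_8$, or $H_4$.

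The closest precursor of Theorem~\ref{thm:arr} is Yoshinaga's minimal positive presentation for real line arrangements \cite{Yos}, and the idea of attaching to each region a reordering of the product of all the generators is his. His generators lie on a generic straight line. Combining his theorem with the Lefschetz hyperplane theorem and the Coxeter plane gives another route to Conjecture~\ref{conj:pure}, a connection that seems to have gone unnoticed. Our proof is algebraic and applies to all minimal galleries, whether or not they follow a line. For the $c$-sorting gallery, the first identity in Proposition~\ref{prop:twist} is a factorization due to Defant and Williams \cite[Section~3]{DW26}.

\subsubsection{Shelling orders}
Athanasiadis, Brady, and Watt \cite{ABW} proved that $\NC(W,c)$ has an EL-shelling order. Defant and Williams \cite{DW26} proved one implication in Conjecture~\ref{conj:orders}: every reduced word for $\cc$ gives an EL-shelling order. Theorem~\ref{thm:orders} decides the other implication. Its proof uses the rank-$2$ criterion for EL-shelling orders that was conjectured by Williams, reduced to a finite check by Thomas, and proven by Cainelli, Paolini, and Zaccaria \cite{CPZ}.

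\subsection{Outline}
Section~\ref{sec:prelim} gathers background. Section~\ref{sec:present} proves Theorems~\ref{thm:main} and~\ref{thm:arr}. Section~\ref{sec:words} proves Theorem~\ref{thm:words} by following arcs in a punctured disc. In Section~\ref{sec:shelling}, we construct EL-shelling orders that are not locally cyclic and deduce Theorem~\ref{thm:orders}. Section~\ref{sec:future} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Galleries}\label{subsec:galleries}
Let $\HH$ be a central arrangement of $N$ real hyperplanes with base region $\BB$. Form the directed graph with an edge $C\to C'$ for each ordered pair of adjacent regions. This edge is \emph{upward} if $\inv(C)\subset\inv(C')$ and \emph{downward} otherwise. A \emph{gallery} is a directed path, and it is \emph{minimal} if it crosses no hyperplane twice. We compose paths from left to right.

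The hyperplanes containing a face of codimension $2$ form a pencil $X$. The $2|X|$ regions around this face form a cycle, which we call a \emph{circuit}. From any region of a circuit, there are two minimal galleries to the opposite region of the circuit. Exchanging one for the other is a \emph{flip}. Let $\mathcal G$ be the groupoid generated by the directed graph modulo flips.

\begin{theorem}[\cite{Del,Sal}]\label{thm:salvetti}
The group $\PP_\HH$ is the group of loops at $\BB$ in $\mathcal G$. Any two minimal galleries with the same endpoints are related by a sequence of flips.
\end{theorem}

Write $g(C,C')\in\mathcal G$ for the class of the minimal galleries from $C$ to $C'$, and define
\[\tau_C:=g(\BB,C)\,g(C,\BB)\in\PP_\HH,\qquad \cc:=\tau_{-\BB}.\]
Fix a minimal gallery $\BB=C_0\to\cdots\to C_N=-\BB$, and let $H_1\prec\cdots\prec H_N$ be the hyperplanes in the order it crosses them. Set
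\begin{equation}\label{eq:gen}
\ttt_{H_i}:=g(\BB,C_{i-1})\,(C_{i-1}\to C_i\to C_{i-1})\,g(\BB,C_{i-1})^{-1}=\tau_{C_i}\tau_{C_{i-1}}^{-1}.
\end{equation}
The element $\ttt_H$ is a meridian of $H$, so these elements map to a basis of $H_1(\PP_\HH)\cong\mathbb Z^N$.

The fixed gallery crosses the hyperplanes of a pencil $X$ in rotational order. Hence $\inv(C)\cap X$ is an initial or final segment of $(X,\prec)$ for every region $C$. A circuit with pencil $X$ has a \emph{bottom} $C_\bot$ and a \emph{top} $C_\top$, with $\inv(C_\top)=\inv(C_\bot)\sqcup X$. Its other regions come in opposite pairs $C_-,C_+$ with
\begin{equation}\label{eq:circuit}
\inv(C_\pm)=\inv(C_\bot)\sqcup X_\pm,\qquad X=X_-\sqcup X_+,\qquad X_-\prec X_+.
\end{equation}
The last condition means that every element of $X_-$ precedes every element of $X_+$.

\subsection{Dual generators}\label{subsec:dual}
Let $\HH$ be the reflection arrangement of $W$. Labeling both edges between $w\BB$ and $ws\BB$ by the Artin generator $\bs$ identifies $\PP_\HH$ with $\PP_W$ and $\tau_{-\BB}$ with $\mathbf w_\circ^2$. We have $\inv(w\BB)=\inv(w)$.

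Given a reduced word $\mathsf c$ for $c$, the \emph{$c$-sorting word} for $w_\circ$ is the leftmost subword $s_1\cdots s_N$ of $\mathsf{ccc}\cdots$ that is a reduced word for $w_\circ$. Its inversion sequence consists of the reflections $(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}$, and the corresponding dual generators are $(\bs_1\cdots\bs_{i-1})\bs_i(\bs_1\cdots\bs_{i-1})^{-1}$; see \cite{DW22} and \cite[Section~3]{DW26}. Thus $\TT_c$ is the set of elements \eqref{eq:gen} for the gallery of this word.

The dual generators are also the entries of the tuples in the Hurwitz orbit of the Artin lift of $\mathsf c$ \cite{Bes}. It follows that if $s$ is a left descent of $c$, then conjugation by $\bs$ carries $\TT_{scs}$ onto $\TT_c$. It fixes $\cc$, and conjugation by $s$ carries $\NC(W,scs)$ onto $\NC(W,c)$. Any two standard Coxeter elements are related by such moves, so the validity of Conjectures~\ref{conj:pure} and~\ref{conj:orders} does not depend on $c$.

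\subsection{Noncrossing pencils}
The reflections below a rank-$2$ element $w$ of $\NC(W,c)$ form a pencil $p_1\prec\cdots\prec p_k$. We call such pencils \emph{noncrossing}. The reduced $T$-words for $w$ are $p_{i+1}p_i$ for $i\in\mathbb Z/k$ (see \cite[Section~2.2]{DSW}). So $[e,w]$ has exactly one $<$-increasing maximal chain if and only if $<$ is cyclic on this pencil. The rank-$2$ criterion therefore takes the following form.

\begin{theorem}[{\cite[Theorem~1.3]{CPZ}}]\label{thm:CPZ}
Let $W$ be irreducible. A total order on $T$ is an EL-shelling order if and only if it is cyclic on every noncrossing pencil.
\end{theorem}

The proof in \cite{CPZ} treats the exceptional types by computer. We use this theorem only in Section~\ref{sec:shelling}.

We also need two facts about a standard parabolic subgroup $W_J$ and the restriction $c_J$ of $c$. A pencil in $W_J$ is noncrossing for $c$ if and only if it is noncrossing for $c_J$ \cite{BW}. The sorting orders for $c$ and $c_J$ agree on noncommuting pairs of reflections in $W_J$ \cite[Section~3]{RS}, and hence on every pencil in $W_J$ with at least three elements.

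\section{Presenting the Pure Braid Group}\label{sec:present}

We first present $\PP_\HH$ using the generators $\tau_C$, with two relations for each opposite pair in each circuit. One relation of the two serves to eliminate redundant generators. The other turns out to be the first one for the antipodal circuit, once we know that $\tau_C\tau_{-C}=\cc$.

\subsection{Balanced families}
\begin{definition}
A family $(\kappa_C)$ of elements of a group, indexed by the regions of $\HH$, is \emph{balanced} if $\kappa_\BB=1$ and, for every circuit and every pair $C_-,C_+$ as in \eqref{eq:circuit},
\begin{align}
\kappa_{C_+}\kappa_{C_\bot}^{-1}\kappa_{C_-}&=\kappa_{C_\top},\label{eq:plus}\\
\kappa_{C_-}\kappa_{C_\bot}^{-1}\kappa_{C_+}&=\kappa_{C_\top}.\label{eq:minus}
\end{align}
\end{definition}

\begin{lemma}\label{lem:balanced}
The family $(\tau_C)$ is balanced and generates $\PP_\HH$. For every balanced family $(\kappa_C)$ in a group $G$, there is a homomorphism $\PP_\HH\to G$ sending each $\tau_C$ to $\kappa_C$.
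\end{lemma}

\begin{proof}
Let $(\kappa_C)$ be any family in $G$ with $\kappa_\BB=1$. Label each upward edge by $1$ and each downward edge $C\to C'$ by $\kappa_C\kappa_{C'}^{-1}$. In a circuit, the two minimal galleries from $C_\bot$ to $C_\top$ have the same product of labels, as do the two from $C_\top$ to $C_\bot$. From $C_\pm$ to $C_\mp$, the gallery through the bottom has product $\kappa_{C_\pm}\kappa_{C_\bot}^{-1}$, and the gallery through the top has product $\kappa_{C_\top}\kappa_{C_\mp}^{-1}$. So the labeling defines a functor $\mathcal G\to G$ if and only if the family is balanced. This functor sends $g(\BB,C)$ to $1$ and $g(C,\BB)$ to $\kappa_C$, which proves the last assertion.

Now consider the functor $\mathcal G\to\PP_\HH$ that sends $f\colon C\to C'$ to $g(\BB,C)\,f\,g(\BB,C')^{-1}$. It is the identity on $\PP_\HH$. It sends upward edges to $1$ and a downward edge $C\to C'$ to $\tau_C\tau_{C'}^{-1}$. Therefore the $\tau_C$ generate $\PP_\HH$, and they are balanced by the preceding paragraph.
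\end{proof}

Let $F$ be the free group on symbols $x_H$ for $H\in\HH$. For $U\subseteq\HH$, let $L(U)\in F$ be the product of the $x_H$ with $H\in U$ in $\prec$-decreasing order.

\begin{lemma}\label{lem:free}
The family $\kappa_C=L(\inv(C))$ satisfies \eqref{eq:plus} in $F$.
\end{lemma}

\begin{proof}
Since $X_-\prec X_+$, we can write $\inv(C_\bot)=U_-\sqcup U_+$ with $U_-\cup X_-\prec U_+\cup X_+$. Then
\[\kappa_{C_+}=L(U_+\cup X_+)L(U_-),\qquad \kappa_{C_\bot}=L(U_+)L(U_-),\qquad \kappa_{C_-}=L(U_+)L(U_-\cup X_-).\]
Hence $\kappa_{C_+}\kappa_{C_\bot}^{-1}\kappa_{C_-}=L(U_+\cup X_+)L(U_-\cup X_-)=\kappa_{C_\top}$.
\end{proof}

\subsection{The full twist relations}
\begin{proposition}\label{prop:twist}
For every region $C$, we have $\tau_C=\Pi(\inv(C))$ and $\tau_C\tau_{-C}=\cc$.
\end{proposition}

\begin{proof}
By \eqref{eq:gen}, the first identity holds along the fixed gallery. Suppose it holds along some minimal gallery from $\BB$ to $-\BB$, and perform a flip. All edges of the gallery are upward, so the flip replaces one side of a circuit between $C_\bot$ and $C_\top$ by the other side. Each new region is opposite an old one in this circuit. Both families $(\tau_C)$ and $(\Pi(\inv(C)))$ satisfy \eqref{eq:plus}, by Lemmas~\ref{lem:balanced} and~\ref{lem:free}, and any three terms of \eqref{eq:plus} determine the fourth. So the identity holds along the new gallery. Every region lies on a minimal gallery from $\BB$ to $-\BB$, so Theorem~\ref{thm:salvetti} gives the first identity for all $C$.

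For any regions $C$ and $C'$, we have $g(C,C')g(C',-C)=g(C,-C)$. Consequently,
\begin{align*}
\tau_C\tau_{-C}&=g(\BB,C)\,g(C,-C)\,g(-C,\BB)\\
&=g(\BB,C)\,g(C,-\BB)\,g(-\BB,-C)\,g(-C,\BB)=g(\BB,-\BB)\,g(-\BB,\BB)=\cc.\qedhere
\end{align*}
\end{proof}

Applying the second identity to both $C$ and $-C$ recovers the fact that $\cc$ is central.

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Put $\kappa_C=L(\inv(C))$ and $z=L(\HH)$. Since $\inv(-C)=\HH\setminus\inv(C)$, the group $G$ presented in the theorem is the quotient of $F$ by the relations $\kappa_C\kappa_{-C}=z$. By Proposition~\ref{prop:twist}, the map $x_H\mapsto\ttt_H$ defines a homomorphism $\varphi\colon G\to\PP_\HH$ with $\varphi(\kappa_C)=\tau_C$ and $\varphi(z)=\cc$.

We claim that $(\kappa_C)$ is balanced in $G$. Lemma~\ref{lem:free} gives \eqref{eq:plus}. To obtain \eqref{eq:minus} for a circuit, consider the antipodal circuit. Its bottom is $-C_\top$, its top is $-C_\bot$, and $\inv(-C_\mp)=\inv(-C_\top)\sqcup X_\pm$. For this circuit, \eqref{eq:plus} reads
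\[\kappa_{-C_-}\,\kappa_{-C_\top}^{-1}\,\kappa_{-C_+}=\kappa_{-C_\bot}.\]
Substituting $\kappa_{-C}=\kappa_C^{-1}z$ in each factor gives $\kappa_{C_-}^{-1}\kappa_{C_\top}\kappa_{C_+}^{-1}z=\kappa_{C_\bot}^{-1}z$, which is \eqref{eq:minus}.

Lemma~\ref{lem:balanced} now provides $\psi\colon\PP_\HH\to G$ with $\psi(\tau_C)=\kappa_C$. The $\tau_C$ generate $\PP_\HH$, and the $\kappa_C$ generate $G$ because $x_{H_i}=\kappa_{C_i}\kappa_{C_{i-1}}^{-1}$. So $\varphi$ and $\psi$ are inverse isomorphisms.

Every word for $\cc$ has length at least $N$, as one sees in $H_1(\PP_\HH)$. Thus each of our relations equates two reduced words for $\cc$. Adding the remaining equalities between reduced words does not change the group, since they hold in $\PP_\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The presentation is Theorem~\ref{thm:arr} for the gallery of the $c$-sorting word.

Now let $W$ be irreducible, and put $b=\sum_X(|X|-1)$, where the sum is over all pencils. This is the second Betti number of the complexified complement, so $b=\sum_{i<j}e_ie_j$ \cite{Bri}. The complement is aspherical \cite{Del}, so $H_2(\PP_W)$ has rank $b$, and every presentation of $\PP_W$ has at least $b$ relations.

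To attain this bound, we may assume by Section~\ref{subsec:dual} that $c$ is bipartite. A half-circle from $\BB$ to $-\BB$ in the Coxeter plane crosses the hyperplanes in batches of commuting reflections, in the order of the $c$-sorting word \cite{Ste}. A small generic perturbation of the plane yields a minimal gallery $C_0\to\cdots\to C_N$ that differs from the sorting gallery by commutations, so it has the same generators $\TT_c$. Let $E$ be a generic $3$-dimensional subspace containing the perturbed plane (or the whole space, if $r\le3$). By the Lefschetz hyperplane theorem \cite{HL}, restricting $\HH$ to $E$ does not change the fundamental group. The generators are represented by the same loops in both arrangements.

Apply Theorem~\ref{thm:arr} to the restricted arrangement. It has the same pencils as $\HH$, so Euler's formula shows that it has $2b+2$ regions. The relations for $\pm\BB$ are trivial. Since $\kappa_{-C_i}\kappa_{C_i}=z$ in $F$, the relations for $C_1,\ldots,C_{N-1}$ say that $z$ is central. Once $z$ is central, the relations for $C$ and $-C$ are equivalent. It therefore suffices to keep one region from each of the $b$ antipodal pairs other than $\pm\BB$, provided that we keep $C_1,\ldots,C_{N-1}$.
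\end{proof}

\begin{remark}
Comparing the relations for adjacent regions gives an equivalent presentation by commutators. For each upward edge $C\to C'$ across a hyperplane $H$, the generator $\ttt_H$ commutes with
$\Pi(\{H'\in\inv(C):H'\prec H\})\;\Pi(\{H'\notin\inv(C):H'\succ H\})$.
\end{remark}

\section{Reduced Words for the Full Twist}\label{sec:words}

\subsection{A necessary condition}
\begin{lemma}\label{lem:necessary}
If $\ttt_N\cdots\ttt_1=\cc$, then the order $t_1<\cdots<t_N$ is locally cyclic.
\end{lemma}

\begin{proof}
It suffices to show that $<$ and $\prec$ induce the same cyclic order on any three hyperplanes $H\prec H'\prec H''$ of a pencil. Deleting all other hyperplanes gives a surjection from $\PP_W$ onto $\PP_{\{H,H',H''\}}\cong F_2\times\mathbb Z$ that kills all other generators. Let $x,x',x''$ be the images of $\ttt_H,\ttt_{H'},\ttt_{H''}$. The image $x''x'x$ of $\cc$ is central. If $<$ induced the other cyclic order, then some rotation of $x'x''x$, and hence $x'x''x$ itself, would equal $x''x'x$. Then $x'$ and $x''$ would commute. This is impossible, because their images in the quotient $F_2$ by the center form a basis of its abelianization.
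\end{proof}

By this lemma, any reduced word for $\cc$ can replace $\prec$ in the definition of local cyclicity. It follows from Section~\ref{subsec:dual} that we are free to choose $c$ when proving Theorem~\ref{thm:words}.

\subsection{Chords and tethers}
Let $W=\mathfrak S_n$ and $c=s_1\cdots s_{n-1}$. Place marked points $1,\ldots,n$ in order at the vertices of a convex polygon inside a disc. The braid group acts on the left on isotopy classes of arcs. The dual generator $\bt_{ij}$ is the half twist about the chord $ij$ \cite{BKL}, and
\begin{equation}\label{eq:BKL}
\bt_{ij}\bt_{jk}=\bt_{ik}\bt_{ij}=\bt_{jk}\bt_{ik}\qquad(i<j<k).
\end{equation}
We write $[ij]$ when we regard the chord as an arc. The order $\prec$ is lexicographic. Because $\cc$ is central, we may replace total orders by cyclic orders, and local cyclicity becomes the following condition:
\begin{equation}\label{eq:triangle}
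\text{for all $i<j<k$, the chords $ij,\ ik,\ jk$ occur in this cyclic order.}\tag{$\triangle$}
\end{equation}
This condition is invariant under rotating the labels and passes to subpolygons.

For a set $U$ of marked points, let $\PP_U$ be the subgroup generated by the $\ttt_{ij}$ with $i,j\in U$. It is the pure braid group of a thin neighborhood of the convex hull of $U$, and we write $\cc_U$ for its full twist. Forgetting the other points is a retraction $\rho_U$ onto $\PP_U$ that kills the other generators. We abbreviate $\{i,i+1,\ldots,j\}$ by $i..j$.

Fix a cyclic order on the chords. An \emph{interval} is a sequence of cyclically consecutive distinct chords, and $(e,f)$ denotes the interval strictly between $e$ and $f$. For an interval $A$, let $\Pi_U(A)$ be the product of the $\ttt_{ij}$ with $ij\in A$ and $i,j\in U$, with later chords on the left.

Assume $n\ge3$, and let $I=2..(n-1)$. A \emph{spoke} is a chord $vj$ with $v\in\{1,n\}$ and $j\in I$; it goes \emph{from} $v$ and has \emph{tip} $j$. Cut the disc along a line that is parallel to $[1n]$ and separates $\{1,n\}$ from $I$. Let $D$ be the piece containing $I$, and let $\Lambda$ be the segment of the line inside the polygon. A \emph{tether} is an arc in $D$ from a point of $\Lambda$, its \emph{foot}, to a point of $I$. We consider tethers up to isotopies in which the foot may slide along $\Lambda$. Let $\gamma_j$ be the straight tether to $j$.

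Write $\gamma\lhd\gamma'$ if these tethers have disjoint representatives with the foot of $\gamma$ nearer to the side $[12]$. This relation is invariant under braids supported in $D$, and $\gamma_j\lhd\gamma_l$ for $j<l$. A tether extends to an arc from $1$ or from $n$ by attaching a segment to its foot. Hence, for $\beta\in\PP_I$,
\begin{equation}\label{eq:commute}
\beta\gamma_j\lhd\gamma_l\ \Longrightarrow\ \beta[1j]\text{ and }[ln]\text{ can be made disjoint}\ \Longrightarrow\ \beta\ttt_{1j}\beta^{-1}\text{ commutes with }\ttt_{ln}.
\end{equation}

We will use the bigon criterion \cite[Section~1.2]{FM}: two transverse arcs with no common endpoint are in minimal position if and only if they do not bound an embedded bigon free of marked points. For instance, a tether can be made disjoint from a chord with ends in $I$ whenever one of its extensions can, since any bigon they bound lies in $D$. In general, forgetting a marked point can remove intersections. The next lemma gives a situation in which it cannot.

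\begin{lemma}\label{lem:witness}
Suppose $\gamma\lhd\eta\lhd\gamma'$, where the tether $\eta$ ends at $k$. If $\gamma\lhd\gamma'$ holds after forgetting $k$, then $\gamma\lhd\gamma'$.
\end{lemma}

\begin{proof}
Fix distinct feet for $\gamma,\eta,\gamma'$ in this order, and take geodesic representatives for a hyperbolic metric on $D\setminus I$ with geodesic boundary. They are pairwise in minimal position, so $\eta$ misses the other two. Suppose $\gamma$ meets $\gamma'$. These two arcs are not in minimal position once $k$ is forgotten, so they bound a bigon containing no point of $I\setminus\{k\}$. The arc $\eta$ joins $k$ to $\partial D$ without meeting the sides of the bigon, so the bigon does not contain $k$ either. This contradicts minimal position.
\end{proof}

\subsection{Type $A$}
We prove three statements together. The first lets us separate the spokes from $1$ from the spokes from $n$. The product is then determined by its images under forgetting $1$ and forgetting $n$.

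\begin{proposition}\label{prop:A}
For every cyclic order satisfying \eqref{eq:triangle}, the following hold.
\begin{enumerate}
\item[(a)] Let $e,f$ be distinct spokes with tips $j,l$ such that $1n\notin(e,f)$. Suppose $e$ is from $1$ or $f$ is from $n$. Then $\Pi_I(e,f)\,\gamma_j\lhd\gamma_l$.
\item[(b)] If $A$ is an interval with $1n\notin A$, then $\Pi_{1..n}(A)\in\PP_{1..(n-1)}\,\PP_{2..n}$.
\item[(c)] If $A$ is an interval containing every chord, then $\Pi_{1..n}(A)=\cc$.
\end{enumerate}
\end{proposition}

In (a), we necessarily have $j\ne l$, because $1n\in(1j,jn)$ by \eqref{eq:triangle}.

There is a useful \emph{mirror symmetry}: reflect the polygon by $i\mapsto n+1-i$ and reverse the cyclic order. This preserves \eqref{eq:triangle}, replaces the product over an interval by the inverse of the product over its mirror image, and reverses $\lhd$. It turns (a) for the pair $e,f$ into (a) for the mirror images of $f,e$.

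\begin{lemma}\label{lem:localize}
Assume that (a) holds for polygons with fewer than $n$ vertices. Fix a cyclic order satisfying \eqref{eq:triangle}. Let $v\in\{1,n\}$, and suppose that $(e,f)$ contains no spoke from $v$.
\begin{enumerate}
\item[(i)] If $e$ is the spoke $vj$, then $\Pi_I(e,f)\,\gamma_j=\Pi_{2..j}(e,f)\,\gamma_j$.
\item[(ii)] If $f$ is the spoke $vl$, then $\Pi_I(e,f)^{-1}\gamma_l=\Pi_{l..(n-1)}(e,f)^{-1}\gamma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By mirror symmetry, it suffices to prove (i). Apply the twists in $\Pi_I(e,f)$ to $\gamma_j$ one at a time. We must show that if $kk'\in(e,f)$ with $k<k'$ in $I$ and $k'>j$, then $\ttt_{kk'}$ fixes $\beta\gamma_j$, where $\beta=\Pi_{2..j}(e,kk')$.

If $k>j$, then $\ttt_{kk'}$ commutes with $\beta$ and fixes $\gamma_j$. The case $k=j$ cannot occur, since \eqref{eq:triangle} would place the spoke $vk'$ in $(vj,jk')\subseteq(e,f)$. If $k<j$, consider the polygon with vertices $v,2,\ldots,j,k'$, listed in this order. It has fewer than $n$ vertices. The chords $vj$ and $kk'$ are spokes from its first and last vertices, and $vk'\notin(vj,kk')$. By (a) and \eqref{eq:commute} for this polygon, $\beta[vj]$ can be made disjoint from $[kk']$. The same is then true of $\beta\gamma_j$, so $\ttt_{kk'}$ fixes it.
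\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
We induct on $n$. There is nothing to prove for $n\le2$, so let $n\ge3$.

We prove (a) by a second induction, on the number of spokes in $(e,f)$. By mirror symmetry, we may assume that $e=1j$. Write $f=vl$ and $\beta=\Pi_I(e,f)$.

\medskip
\noindent\textbf{Case 1.} Suppose $(e,f)$ contains a spoke $g$ from $1$ or from $v$, with tip $k$. The pairs $e,g$ and $g,f$ both satisfy the hypotheses of (a). So $k\notin\{j,l\}$, and the second induction gives
\[\beta\gamma_j\ \lhd\ \Pi_I(g,f)\,\gamma_k\ \lhd\ \gamma_l.\]
By induction on $n$, we have $\beta\gamma_j\lhd\gamma_l$ after forgetting $k$. Lemma~\ref{lem:witness} gives $\beta\gamma_j\lhd\gamma_l$.

\medskip
In the remaining cases there is no such spoke, so both parts of Lemma~\ref{lem:localize} apply. Thus
\[\beta\gamma_j=\beta_1\gamma_j\quad\text{and}\quad\beta^{-1}\gamma_l=\beta_2^{-1}\gamma_l\qquad\text{for some }\beta_1\in\PP_{2..j}\text{ and }\beta_2\in\PP_{l..(n-1)}.\]

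\noindent\textbf{Case 2.} Suppose $j<l$. Then $\beta_1$ fixes $\gamma_l$. Applying $\beta_1$ to $\gamma_j\lhd\gamma_l$ gives the claim.

\medskip
\noindent\textbf{Case 3.} Suppose $l<j$ and $(l,j)\neq(2,n-1)$. If $j<n-1$, forget the point $n-1$. By induction on $n$, we have $\beta_1\gamma_j\lhd\gamma_l$ in the polygon on the remaining points. Both tethers lie in a thin neighborhood of this smaller polygon, and the neighborhood avoids the point $n-1$. So they have disjoint representatives there, and $\beta_1\gamma_j\lhd\gamma_l$ in $D$. If instead $l>2$, forget the point $2$ and argue in the same way to obtain $\gamma_j\lhd\beta_2^{-1}\gamma_l$.

\medskip
\noindent\textbf{Case 4.} Suppose $l=2<j=n-1$. We first check that $lj\in(e,f)$. If $f=1l$, this is \eqref{eq:triangle}. If $f=ln$, list the chords starting at $1n$. The hypothesis of (a) and \eqref{eq:triangle} give $jn<1j<ln<1l$. Applying \eqref{eq:triangle} to $\{1,l,j\}$ and to $\{l,j,n\}$ then gives $1j<lj$ and $lj<ln$, as required.

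The complementary interval $(f,e)$ therefore avoids the chord joining the first and last points of $I$. By (b) and (c) for the polygon $I$, we have $\Pi_I(f,e)=\mu\nu$ with $\mu\in\PP_{2..(n-2)}$ and $\nu\in\PP_{3..(n-1)}$, and $\beta=\nu^{-1}\cc_I\mu^{-1}$. Since $\mu$ fixes $\gamma_{n-1}$ and $\nu$ fixes $\gamma_2$, it remains to show that $\cc_I\gamma_{n-1}\lhd\gamma_2$.

Let $\delta=\bs_2\cdots\bs_{n-2}$ and $\bar\delta=\bs_{n-2}\cdots\bs_2$, so that $\cc_I=\bar\delta\,\delta\,\cc_{2..(n-2)}$. With the convention \eqref{eq:BKL}, we have $\bs_i\gamma_{i+1}=\gamma_i$. Hence $\cc_I\gamma_{n-1}=\bar\delta\gamma_2$ and $\gamma_2=\bar\delta\gamma_3$. The desired relation is the image of $\gamma_2\lhd\gamma_3$ under $\bar\delta$. This completes the proof of (a).

\medskip
For (b), move all twists about chords of $I$ to the right end of $\Pi_{1..n}(A)$. Each spoke $e\in A$ then contributes the factor $\beta_e\ttt_e\beta_e^{-1}$, where $\beta_e$ is the product $\Pi_I$ over the part of $A$ after $e$. If $1j$ precedes $ln$ in $A$, then $\beta_{1j}=\beta_{ln}\Pi_I(1j,ln)$, so their two factors commute by (a) and \eqref{eq:commute}. We can thus move all factors for spokes from $1$ to the left of all factors for spokes from $n$. This proves (b).

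For (c), let $A$ be the interval of all chords other than $1n$, and use (b) to write $\Pi_{1..n}(A)=\mu\nu$. Its images under $\rho_{1..(n-1)}$, $\rho_I$, and $\rho_{2..n}$ are $\mu\,\rho_I(\nu)$, $\rho_I(\mu)\rho_I(\nu)$, and $\rho_I(\mu)\,\nu$. By induction on $n$, these three images are full twists. Therefore
\[\Pi_{1..n}(A)=\cc_{1..(n-1)}\,\cc_I^{-1}\,\cc_{2..n}.\]
The right side does not depend on the cyclic order. Comparing with the order $\prec$ gives $\Pi_{1..n}(A)\,\ttt_{1n}=\cc$, and (c) follows because $\cc$ is central.
\end{proof}

\subsection{Folding}
\begin{proof}[Proof of Theorem~\ref{thm:words}]
The first assertion is Lemma~\ref{lem:necessary}. The converse in type $A$ is Proposition~\ref{prop:A}(c). In a dihedral group, a locally cyclic order is a rotation of $\prec$, so the converse follows from the centrality of $\cc$.

Realize $B_r$ as the folding of $A_{2r-1}$. The induced homomorphism of braid groups is injective \cite{Cri} and preserves the full twist. Take $c$ bipartite. Its sorting word $\mathsf c^r$ unfolds to the sorting word of a bipartite Coxeter element of $A_{2r-1}$. So each generator $\ttt$ maps to the product of the one or two commuting generators whose hyperplanes restrict to the hyperplane of $t$, and $\prec$ unfolds to $\prec$.

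Unfold a locally cyclic order for $B_r$ by replacing each $t$ with these one or two reflections. The reflections in a three-element pencil of $A_{2r-1}$ pairwise do not commute, so they lie over three distinct reflections of $B_r$. The latter have linearly dependent roots and hence lie in one pencil. The unfolded order is therefore locally cyclic, and its product is the full twist. Injectivity completes the proof.
\end{proof}

\section{Shelling Orders}\label{sec:shelling}

We now construct EL-shelling orders that are not locally cyclic, beginning with the three minimal types.

\begin{lemma}\label{lem:small}
If $W$ has type $B_3$, $H_3$, or $D_4$, then for a suitable $c$ there is a total order on $T$ that is cyclic on every noncrossing pencil but is not locally cyclic.
\end{lemma}

\begin{proof}
Let $m$ be the simple reflection at the central node of the diagram, and let $b$ be a neighbor such that $mb$ has order $3$. Call the remaining simple reflection $a$; in type $D_4$, call the remaining two $a$ and $a'$. Take $c=mab$, or $c=maa'b$ in type $D_4$. Let $k=3,5,3$ in the three types, so that $c^k=w_\circ$ is central. For $i\in\mathbb Z/k$ and each simple reflection $x\ne m$, put
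\[m_i=c^imc^{-i}\qquad\text{and}\qquad x_i=c^i(mxm)c^{-i}.\]
Note that $x_{-1}=x$. The order $\prec$ is $m_0,a_0,b_0,m_1,a_1,b_1,\ldots$, with $a_i'$ inserted after $a_i$ in type $D_4$.

Let $K_i$ be the sequence $(a_{i-1},m_i,b_i)$, or $(a_{i-1},a'_{i-1},m_i,b_i)$ in type $D_4$. Define $<$ by concatenating
\[K_0K_2K_1\quad\text{if }k=3,\qquad\qquad K_0K_2K_4K_1K_3\quad\text{if }k=5.\]
As cyclic orders, both $\prec$ and $<$ are invariant under the shift $i\mapsto i+1$. Every order is cyclic on a pencil with two elements, so we only need to list the larger noncrossing pencils up to shift.

In rank $3$, each rank-$2$ element of $\NC(W,c)$ has the form $tc$, so it is conjugate under a power of $c$ to $ab$, $mb$, or $ma$. Using $b_1=mamam$ and $b_{-2}=ama$, we find that the pencils of $mb$ and $ma$, in their cyclic order under $\prec$, are
\[(m_0,b_0,b_{-1})\qquad\text{and}\qquad
\begin{cases}(a_{-1},m_0,a_0,b_1)&\text{in type }B_3,\\ (a_{-1},m_0,a_0,b_1,b_3)&\text{in type }H_3.\end{cases}\]
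The order $<$ is cyclic on the first because $m_0,b_0$ are consecutive. It is cyclic on the second because $a_{-1},m_0\in K_0$ and $a_0,b_1\in K_1$, and because $b_3\in K_3$ in type $H_3$.

In type $D_4$, let $\alpha_x$ be the simple root of $x$, and put $\sigma=\alpha_a+\alpha_{a'}+\alpha_b$. The roots of $m_0,m_1,m_2$ are $\alpha_m$, $2\alpha_m+\sigma$, $\alpha_m+\sigma$. For $x\ne m$, the roots of $x_0,x_1,x_2$ are $\alpha_m+\alpha_x$, $\alpha_m+\sigma-\alpha_x$, $\alpha_x$. The sixteen three-element pencils are thus the nine triples $(m_i,x_i,x_{i-1})$, the six triples $(x_0,y_1,z_2)$ with $\{x,y,z\}=\{a,a',b\}$, and $(m_0,m_1,m_2)$. The last is not noncrossing, since a noncrossing pencil through $m_0$ must contain a reflection below $m_0c=aa'b$. Up to shifting and exchanging $a$ with $a'$, the others are
\[(m_0,b_0,b_2),\qquad(a_2,m_0,a_0),\qquad(a_2',b_0,a_1),\]
and each of these is $<$-increasing.

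Finally, in all three types, the plane spanned by the simple root $\alpha_m$ and its image under the involution $mc$ is stable under $m$ and $mc$. It is therefore stable under $c$, so all the $m_i$ lie in one pencil. Since $m_0\prec m_1\prec m_2$ and $m_0<m_2<m_1$, the order $<$ is not cyclic on this pencil.
\end{proof}

\begin{example}
In type $B_3$, the order
\[a_2<m_0<b_0<a_1<m_2<b_2<a_0<m_1<b_1\]
is an EL-shelling order whose product is not the full twist.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
By Section~\ref{subsec:dual}, we may choose $c$. In type $A$ and in the dihedral types, every pencil with at least three elements is noncrossing. By Theorem~\ref{thm:CPZ}, the EL-shelling orders are then the locally cyclic orders, and Theorem~\ref{thm:words} proves the conjecture.

Every other irreducible $W$ has a standard parabolic subgroup $W_J$ of type $B_3$, $H_3$, or $D_4$. Choose $c$ so that $c_J$ is the Coxeter element in Lemma~\ref{lem:small}, and let $T_J=T\cap W_J$. Order $T$ by first listing $T_J$ as in that lemma and then listing $T\setminus T_J$ according to $\prec$.

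A pencil $X\not\subseteq T_J$ meets $T_J$ in at most one reflection. Since $T_J$ is the inversion set of the long element of $W_J$, such a reflection is first or last in $(X,\prec)$. Our order is therefore cyclic on $X$. By Lemma~\ref{lem:small}, it is also cyclic on the noncrossing pencils inside $T_J$, so it is an EL-shelling order by Theorem~\ref{thm:CPZ}. It is not locally cyclic, so by Lemma~\ref{lem:necessary} its product is not $\cc$.
\end{proof}

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:words} suggests a replacement for Conjecture~\ref{conj:orders}, which we have proven only in types $A$, $B$, and $I_2(m)$.

\begin{question}
In types $D$, $E$, $F$, and $H$, does every locally cyclic order give a reduced word for the full twist?
\end{question}

Our proof in type $A$ uses the fact that two maximal parabolic subgroups together contain all reflections but one. A type-uniform answer seems to require a different substitute for Proposition~\ref{prop:A}(b).

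\begin{thebibliography}{99}

\bibitem{Art} E.~Artin, Theory of braids, \emph{Ann. of Math.} 48 (1947), 101--126.

\bibitem{ABW} C.~Athanasiadis, T.~Brady, and C.~Watt, Shellability of noncrossing partition lattices, \emph{Proc. Amer. Math. Soc.} 135 (2007), 939--949.

\bibitem{Bes} D.~Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003), 647--683.

\bibitem{BKL} J.~Birman, K.~H.~Ko, and S.~J.~Lee, A new approach to the word and conjugacy problems in the braid groups, \emph{Adv. Math.} 139 (1998), 322--353.

\bibitem{BW} T.~Brady and C.~Watt, A partial order on the orthogonal group, \emph{Comm. Algebra} 30 (2002), 3749--3754.

\bibitem{Bri} E.~Brieskorn, Sur les groupes de tresses, \emph{S\'eminaire Bourbaki} 1971/72, Lecture Notes in Math. 317, Springer, 1973, 21--44.

\bibitem{CPZ} E.~Cainelli, G.~Paolini, and R.~Zaccaria, Noncrossing combinatorics of quasi-Coxeter elements, arXiv:2610.11728.

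\bibitem{Cri} J.~Crisp, Injective maps between Artin groups, in \emph{Geometric Group Theory Down Under}, de Gruyter, 1999, 119--137.

\bibitem{DSW} C.~Defant, M.~Sherman-Bennett, and N.~Williams, Permutahedron triangulations via total linear stability and the dual braid group, arXiv:2509.11497.

\bibitem{DW22} C.~Defant and N.~Williams, Pop, crackle, snap (and pow): some facets of shards, arXiv:2209.05392.

\bibitem{DW26} C.~Defant and N.~Williams, Noncrossing combinatorics, the full twist, and decategorification of knot invariants, arXiv:2608.06225.

\bibitem{Del} P.~Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, \emph{Invent. Math.} 17 (1972), 273--302.

\bibitem{DG} F.~Digne and Y.~Gomi, Presentation of pure braid groups, \emph{J. Knot Theory Ramifications} 10 (2001), 609--623.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

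\bibitem{HL} H.~Hamm and L\^e D.~T., Un th\'eor\`eme de Zariski du type de Lefschetz, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 317--355.

\bibitem{LW} J.~Liu and N.~Williams, Full-twist presentations for fundamental groups of complements of complexified hyperplane arrangements, MIT PRIMES, 2025, \url{https://math.mit.edu/research/highschool/primes/materials/2025/Liu-Williams.pdf}.

\bibitem{MM} D.~Margalit and J.~McCammond, Geometric presentations for the pure braid group, \emph{J. Knot Theory Ramifications} 18 (2009), 1--20.

\bibitem{RS} N.~Reading and D.~Speyer, Sortable elements in infinite Coxeter groups, \emph{Trans. Amer. Math. Soc.} 363 (2011), 699--761.

\bibitem{Sal} M.~Salvetti, Topology of the complement of real hyperplanes in $\mathbb C^N$, \emph{Invent. Math.} 88 (1987), 603--618.

\bibitem{Ste} R.~Steinberg, Finite reflection groups, \emph{Trans. Amer. Math. Soc.} 91 (1959), 493--504.

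\bibitem{Yos} M.~Yoshinaga, Minimal stratifications for line arrangements and positive homogeneous presentations for fundamental groups, arXiv:1105.1857.

\end{thebibliography}

\end{document}
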